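# Short proofs of Jauregui's theorems on the harmonic conformal class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jauregui's paper on invariants of the harmonic conformal class has two main results. One is a formula for the largest ADM mass allowed by a bound on the boundary area. The other is a contact and mean curvature estimate for smooth maximizers of the minimal enclosing area. We give short direct proofs of both. The first follows from Green's identity and Hölder's inequality, and the second from a scaling inequality. We also show that, for large values of the cutoff, the "almost minimal" enclosure in the second result is exactly minimal.

## 1. Statements and previous work

Let $(M^n,g)$, $n\ge3$, be a connected asymptotically flat manifold with one end, smooth up to its nonempty compact boundary $\Sigma$. Thus, outside a compact set, there are coordinates in which
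$$g_{ij}-\delta_{ij}=O_2(r^{-\tau}),\qquad R_g=O(r^{-n-\epsilon}),$$
where $r=|x|$, $\tau>\frac{n-2}2$ and $\epsilon>0$. Let $\omega$ be the area of the unit $(n-1)$-sphere. The ADM mass is
$$m(g)=\frac1{2(n-1)\omega}\lim_{R\to\infty}\int_{\{r=R\}}\sum_{i,j}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{r}.$$
Hypersurface integrals and areas $|S|$ refer to $g$. The unit normal $\nu$ points toward infinity, and $H$ is the corresponding mean curvature of $\Sigma$. Put
$$p=\frac{2(n-1)}{n-2},\qquad q=\frac{2(n-1)}n,\qquad \kappa=\frac2{(n-2)\omega},$$
so that $1/p+1/q=1$.

Let $\mathcal H$ be the set of positive harmonic functions on $M$ that are smooth up to $\Sigma$ and tend to $1$ at infinity. The *harmonic conformal class* of $g$, introduced by Bray [2], consists of the metrics $g_u=u^{4/(n-2)}g$ with $u\in\mathcal H$. The $g_u$-area of a hypersurface $S$ is $\int_Su^p$. The *boundary area* and the *minimal enclosing area* are
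$$B(u)=\int_\Sigma u^p,\qquad a(u)=\inf\Big\{\int_Su^p:\ S\text{ encloses }\Sigma\Big\}.$$
Let $\varphi$ be the harmonic function that vanishes on $\Sigma$ and tends to $1$ at infinity. Jauregui's numerical invariants are
$$I_1=m(g)-\kappa\int_\Sigma\partial_\nu\varphi,\qquad I_2=\frac2{(n-2)^2}\Big(\frac1\omega\int_\Sigma(\partial_\nu\varphi)^q\Big)^{2/q}.$$
Here $I_1$ is the mass minus twice the capacity of $\Sigma$.

**Theorem A** (Jauregui [7, Theorem 8]). *For every $A>0$,*
$$\mu(A):=\sup\{m(g_u):u\in\mathcal H,\ B(u)\le A\}=I_1+(2I_2)^{1/2}\Big(\frac A\omega\Big)^{1/p},$$
*and exactly one metric attains the supremum. In particular, $\mu$ is smooth, increasing, bounded below and unbounded above.*

For the second result, fix $A>0$ and $C\ge1$. Call $v\in\mathcal H$ *admissible* if $v\le C$ and $B(v)\le A$.

**Theorem B** (cf. Jauregui [7, Theorem 17]). *Suppose that $u$ maximizes $a$ among admissible functions and that $a(u)<A$. Let $\tilde\Sigma$ be the outermost minimal area enclosure of $\Sigma$ for $g_u$, and put $E=\tilde\Sigma\cap\Sigma$. Then $u=C$ almost everywhere on $E$. Consequently:*

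*(i) $|E|\le a(u)\,C^{-p}<A\,C^{-p}$.*

*(ii) If $n\le7$, the $g_u$-mean curvature $\bar H$ of $\tilde\Sigma$ satisfies*
$$0\le\bar H\le\Big(\max_\Sigma|H|\Big)\,C^{-2/(n-2)}\quad\text{a.e. on }E.$$

This contains Jauregui's statement. He assumes $n\le7$ and $C^p>\max(A/|\Sigma|,1)$. He defines $\alpha_C(A)$ as the supremum of $a$ under the same two constraints, but allows nonnegative $L^p$ boundary values. He then assumes that $\alpha(A):=\sup_C\alpha_C(A)<A$ and that a maximizer $u$ for $\alpha_C(A)$ is smooth and positive. Such a $u$ also maximizes $a$ over our smaller class, and $a(u)\le\alpha(A)<A$.

### Previous proofs

The only proofs of these two theorems that I know are those in [7].

Theorem A is proved there by deriving an Euler–Lagrange condition, constructing a critical point, and proving a concavity inequality along renormalized paths to show that the critical point is a global maximum.

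Theorem B is proved by contradiction. One constructs a variation with discontinuous boundary values that preserves $B$ to first order, differentiates the area of each minimal enclosure, and then renormalizes the variation. Similar variations are used in Jauregui's thesis [8] and by Kumar [10] for a related three-dimensional problem, with rough boundary values and no cutoff $C$. For that problem the contact set has measure zero ([8, Proposition 36], as quoted in [10]).

### What is new

* **Theorem A is proved without variations.** Hölder's inequality gives the value, existence and uniqueness at once. The invariance of $I_1$ and $I_2$, proved by separate computations in [7], becomes a consequence.
* **Theorem B is reduced to the scaling inequality (3).** This inequality removes the area constraint, so it suffices to add a smooth nonnegative harmonic function to $u$. No singular metrics, generalized conformal class or area-preserving paths are needed. The proof also accounts for the dependence of the minimal enclosure on the perturbation, which is left implicit in [7]. Part (i) is obtained in all dimensions.
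* **For large $C$, the enclosure $\tilde\Sigma$ is exactly minimal** (Corollary C). This supplement is not used in either proof.

Several ingredients come from [7]: the use of Green's identity, the competitor $\lambda v+(1-\lambda)\varphi$ (used there to show that $\alpha(A)/A$ is monotone), and the passage from "$u=C$ on $E$" to (i) and (ii). They are all proved below, and no result of [7] is assumed. Hölder's inequality was applied to the integral defining $I_2$, for other purposes, in [3] and [9]. The limiting argument in Section 3 is the usual one for envelope theorems [5].

## 2. Proof of Theorem A

We use the standard solvability of the exterior Dirichlet problem (see [1] for the asymptotic analysis). Smooth values on $\Sigma$ and a constant $c$ at infinity determine a unique harmonic function. It is smooth up to $\Sigma$ and equals $c+O_2(r^{2-n})$. By the maximum principle and Hopf's lemma, $0\le\varphi<1$ on $M$ and $\partial_\nu\varphi>0$ on $\Sigma$.

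Let $u\in\mathcal H$. Replacing $g$ by $g_u$ changes $\sum_i(\partial_ig_{ij}-\partial_jg_{ii})$ by $-\frac{4(n-1)}{n-2}\partial_ju+o(r^{1-n})$. Hence
$$m(g_u)-m(g)=-\kappa\lim_{R\to\infty}\int_{\{r=R\}}\partial_\nu u=\kappa\int_\Sigma(u-1)\,\partial_\nu\varphi.$$
The second equality holds because the divergence-free field $(u-1)\nabla\varphi-\varphi\nabla u$ has the same flux at infinity as through $\Sigma$. If $B(u)\le A$, Hölder's inequality now gives
$$m(g_u)=I_1+\kappa\int_\Sigma u\,\partial_\nu\varphi\ \le\ I_1+\kappa\,\|\partial_\nu\varphi\|_{L^q(\Sigma)}\,A^{1/p}.\tag{1}$$
Equality holds if and only if
$$u^p=\frac{A\,(\partial_\nu\varphi)^q}{\int_\Sigma(\partial_\nu\varphi)^q}\quad\text{on }\Sigma.$$
These boundary values are smooth and positive, so they determine exactly one $u\in\mathcal H$, and it has $B(u)=A$. Finally, the definition of $I_2$ gives
$$\kappa\|\partial_\nu\varphi\|_{L^q(\Sigma)}=(2I_2)^{1/2}\omega^{-1/p}>0.\qquad\blacksquare$$

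**Remark.** For $u\in\mathcal H$ we have $\Delta_{g_u}(v/u)=u^{-(n+2)/(n-2)}\Delta_gv$. So $g$ and $g_u$ have the same harmonic conformal class, and hence the same function $\mu$. Therefore $I_1=\mu(0^+)$ and $I_2=\frac12(\mu(\omega)-I_1)^2$ depend only on the class.

## 3. Proof of Theorem B

### Standard facts about enclosures

Attach an open collar $N$ to $M$ along $\Sigma$. An *enclosure* is the reduced boundary $S=\partial^*\Omega$ of a set $\Omega$ of finite perimeter that consists of $N$ and a bounded subset of $M$. This is the definition of [7] in the language of perimeters. We call $S$ a *minimal enclosure for $u$* if $\int_Su^p=a(u)$. We use the following facts; see [11, Chapters 12–16] and [6, §1].

**(a) Compactness.** Let $S_j$ be enclosures of bounded area in a fixed compact set. Along a subsequence, their regions converge in $L^1$ to the region of an enclosure $S$. Moreover, $\int_S\psi\le\liminf\int_{S_j}\psi$ for every continuous $\psi\ge0$.

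**(b) Existence.** Minimal enclosures exist for each $v\in\mathcal H$. They lie in a fixed compact set as $v$ ranges over a line segment in $\mathcal H$. Indeed, $v^p\nabla r/|\nabla r|$ has divergence $(n-1+o(1))/r$, uniformly in $v$. By the divergence theorem, deleting the part of $\Omega$ outside a sufficiently large coordinate sphere strictly lowers the area, unless that part is null. Then (a) gives existence.

**(c) The outermost enclosure.** There is an outermost minimal enclosure $\tilde\Sigma=\partial^*\tilde\Omega$ for $u$. Every minimal enclosure $S=\partial^*\Omega$ for $u$ satisfies $N\subset\Omega\subset\tilde\Omega$ up to null sets. Hence $S$ contains almost all of $E=\tilde\Sigma\cap\Sigma$. Indeed, at a point of $E$ both $N$ and $\tilde\Omega$ have density $\frac12$, so $\Omega$ does too. By Federer's theorem, almost every such point lies in $\partial^*\Omega$.

**(d) Regularity** ([6, Theorem 1.3 and (1.15)]). If $n\le7$, then $\tilde\Sigma$ is a $C^{1,1}$ hypersurface with $\bar H=0$ off $\Sigma$. Almost everywhere on $E$, $\bar H$ is nonnegative and equals the $g_u$-mean curvature of $\Sigma$. Thus
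$$0\le\bar H=u^{-2/(n-2)}\Big(H+p\,\frac{\partial_\nu u}u\Big)\quad\text{a.e. on }E.\tag{2}$$

### The proof

Put $\theta=a(u)/A<1$.

**Step 1: scaling.** We claim that every $v\in\mathcal H$ with $u\le v\le C$ satisfies
$$a(v)-a(u)\le\theta\,\big(B(v)-B(u)\big).\tag{3}$$
Let $d=B(v)-B(u)\ge0$ and $\lambda^p=A/(A+d)$. The function $\lambda v+(1-\lambda)\varphi\in\mathcal H$ is at most $C$ and has boundary area $\lambda^pB(v)\le A$, so it is admissible. It is also at least $\lambda v$. Maximality of $u$ gives $\lambda^pa(v)\le a(u)$, which is (3).

**Step 2: testing (3).** Take a smooth function $\chi:\Sigma\to[0,1]$. Let $w$ be the harmonic function that equals $\chi\,(C-u)$ on $\Sigma$ and tends to $0$ at infinity. The maximum principle gives $0\le w\le C-u$, so (3) applies to $v=u+tw$ for $0<t\le1$.

Let $S_t$ be a minimal enclosure for $u+tw$, and put $\psi=p\,u^{p-1}w\ge0$. Since $(u+tw)^p\ge u^p+t\psi$, we obtain
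$$\Big(\int_{S_t}u^p-a(u)\Big)+t\int_{S_t}\psi\ \le\ a(u+tw)-a(u)\ \le\ \theta t\int_\Sigma\psi+O(t^2).$$
Both terms on the left are nonnegative, so each is bounded by the right side. In particular the $S_t$ have bounded area, because $\inf u>0$. By (a) and (b), along a sequence $t\to0$ they converge to an enclosure $S$ with
$$\int_Su^p\le a(u),\qquad\int_S\psi\le\theta\int_\Sigma\psi.$$
The first inequality says that $S$ is a minimal enclosure for $u$. By (c), it contains almost all of $E$. The second inequality therefore gives
$$\int_E\chi\,u^{p-1}(C-u)\le\theta\int_\Sigma\chi\,u^{p-1}(C-u).$$
Let $\chi\to\mathbf 1_E$ in $L^1(\Sigma)$. Since $\theta<1$, we get $\int_Eu^{p-1}(C-u)=0$. Thus $u=C$ almost everywhere on $E$.

**Step 3: the estimates.** We have $C^p|E|=\int_Eu^p\le a(u)$, which is (i). At a point of $\Sigma$ where $u=C$, the function $u$ attains its maximum, so $\partial_\nu u\le0$. Hence (2) gives (ii). $\blacksquare$

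## 4. Exact minimality for large $C$

**Corollary C.** *Let $3\le n\le7$. There is a constant $\Lambda$, depending only on $(M,g)$, with the following property. If $C\ge\Lambda(1+A^{1/p})$ in Theorem B, then $|E|=0$ and $\tilde\Sigma$ is a smooth minimal hypersurface for $g_u$. If also $R_g\ge0$, then*
$$m(g_u)\ge\frac12\Big(\frac{a(u)}\omega\Big)^{\frac{n-2}{n-1}}.\tag{4}$$

*Proof.* Choose $\delta\in(0,1)$ so small that $2\delta H<p\,\partial_\nu\varphi$ on $\Sigma$. The set $\{\varphi=\delta\}$ is compact and disjoint from $\Sigma$, so the Poisson kernel $K$ of $(M,g)$ is bounded on $\{\varphi=\delta\}\times\Sigma$. By Hölder's inequality, there is $\Lambda=\Lambda(M,g)$ such that, on $\{\varphi=\delta\}$,
$$u=\varphi+\int_\Sigma K(\cdot,y)\,u(y)\ \le\ \frac\Lambda2\,(1+A^{1/p})\ \le\ \frac C2.$$
The maximum principle on the compact set $\{\varphi\le\delta\}$ then gives
$$u\le C\Big(1-\frac{\varphi}{2\delta}\Big).$$
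Equality holds at every point of $\Sigma$ where $u=C$. At such a point, therefore,
$$H+p\,\frac{\partial_\nu u}u\le H-\frac{p\,\partial_\nu\varphi}{2\delta}<0.$$
By Theorem B and (2), this forces $|E|=0$. So the $C^{1,1}$ hypersurface $\tilde\Sigma$ has $\bar H=0$ almost everywhere, and it is smooth by elliptic regularity.

The Riemannian Penrose inequality [2, 4] applies to an asymptotically flat manifold of dimension $3\le n\le7$ with nonnegative scalar curvature and outer-minimizing minimal boundary of area $\mathcal A$. It states that the mass is at least $\frac12(\mathcal A/\omega)^{(n-2)/(n-1)}$. We apply it to the exterior of $\tilde\Sigma$ with the metric $g_u$. This exterior is connected, since filling in a bounded component would lower the area. Its scalar curvature is $u^{-4/(n-2)}R_g\ge0$. This proves (4). $\blacksquare$

Conjecture 19 of [7] asserts (4) in the limit $C\to\infty$ for maximizers of $\alpha_C(A)$. Corollary C proves it, with no limit needed, when the maximizers are smooth and positive. We make no claim about nonsmooth maximizers.
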